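\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Pim}{\overline{\Pi}{}^{-}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{On the density at zero of exponential functionals\\ of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be the density of the exponential functional
\[
I=\int_0^{\ee_q}e^{\xi_s}\,\dd s
\]
of a L\'evy process $\xi$ killed at rate $q\ge0$, and let $N(y)$ be $q$ plus the rate of the jumps of $\xi$ below $-y$. Pardo, Rivero and van Schaik proved that $k(x)\sim\E[I^{-\alpha}]N(\log 1/x)$ as $x\downarrow0$, provided that $-\xi$ is a subordinator and $N$ is in the class $\LL_\alpha$. We obtain an equivalent of $k$ at $0$, with a polynomial relative error, for every L\'evy process that is killed or has negative jumps. We deduce that their formula holds for all L\'evy processes with $N\in\LL_\alpha$, and that this condition is necessary. We also characterise the regular variation of $k-q$ at $0$. Regular variation with index $\alpha$ forces the L\'evy tail to be in $\LL_\alpha$ when $\alpha<1$, and this implication is false for every $\alpha\ge1$.

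\bigskip
\noindent{\it Keywords:} L\'evy processes, exponential functional, regular variation, Mercerian and Tauberian theorems.

\medskip
\noindent{\it AMS 2020 subject classifications:} 60G51, 40E05.
\end{abstract}

\section{Introduction}

Let $\xi=(\xi_t,t\ge0)$ be a real-valued L\'evy process with triple $(a,\sigma^2,\Pi)$. Thus $\E[e^{iz\xi_t}]=e^{-t\Psi(z)}$ for real $z$, where
\[
\Psi(z)=iaz+\frac12\sigma^2z^2+\int_\R\Big(1-e^{izu}+izu\mathbf 1_{\{|u|<1\}}\Big)\Pi(\dd u).
\]
We put $\psi(s)=-\Psi(is)$ for those complex $s$ for which the integral converges, so that $\E[e^{-s\xi_t}]=e^{t\psi(s)}$. Let $\ee_q$ be an independent exponential time with parameter $q\ge0$. When $q=0$ we set $\ee_q=\infty$ and assume that $\xi$ drifts to $-\infty$. The exponential functional
\[
I=\int_0^{\ee_q}e^{\xi_s}\,\dd s
\]
is then finite, see \cite{BY05}. Small values of $I$ are produced by early killing or by early negative jumps, and we record both in the function
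\[
N(y)=q+\Pim(y),\qquad \Pim(y)=\Pi(-\infty,-y),\qquad y>0 .
\]
Our only standing assumption is that $N$ is not identically zero. Then $I$ has a density $k$, by Bertoin et al.\ \cite{BLM} if $q=0$ and by Pardo et al.\ \cite{PRS} if $q>0$. We write $F(x)=\PP(I\le x)$.

This article is about the behaviour of $k$ at $0$. For $\alpha\ge0$, let $\LL_\alpha$ be the class of eventually positive measurable functions $r$ such that $r(y+u)/r(y)\to e^{-\alpha u}$ as $y\to\infty$, for every $u\in\R$. Consider the assumption

\medskip
\noindent{\bf (A)} {\it $N\in\LL_\alpha$ for some $\alpha\ge0$.}
\medskip

\noindent It holds with $\alpha=0$ whenever $q>0$. Pardo, Rivero and van Schaik \cite[Theorem 2.6]{PRS} proved that if $-\xi$ is a subordinator and (A) holds, then
\begin{equation}\label{PRS}
k(x)\sim\E\big[I^{-\alpha}\big]\,N(\log 1/x)\qquad\text{as }x\downarrow0 .
\end{equation}
Their proof rests on an extension of an integral equation of Carmona et al.\ \cite{CPY}, which has a positive kernel because $\xi$ is monotone.

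Less is known for non-monotone processes. Expansions of $k$ are available for special families, see for instance \cite{KP}. For $q>0$, Patie and Savov \cite{PS} showed that $F(x)\sim qx$, and that $k(x)\to q$ under a regularity condition. For $q=0$, the closest result is due to Arista and Rivero \cite[Section 2.3.2]{AR}. They obtain the integrated form of (\ref{PRS}) under (A), with a further condition on exponential moments when $\alpha>0$. They also reduce the regular variation of $F$ to the same question for the descending ladder height process. For light-tailed negative jumps, Minchev \cite{Mi} recently proved the lower bound $k(x)\ge\exp(-C\log^2x)$ near $0$. We refer to \cite{MS} for a survey. As far as we know, (\ref{PRS}) has not been established for general L\'evy processes, and no converse to it is known.

Here we first remove both hypotheses of \cite{PRS}: we give an equivalent of $k$ at $0$ that requires neither monotone paths nor any regularity of $\Pi$. From it we show that, for an arbitrary L\'evy process, $k(x)$ is asymptotic to a multiple of $N(\log1/x)$ \emph{if and only if} (A) holds. It is then natural to expect that (A) is also equivalent to the regular variation of $k$. We prove this for indices below $1$, disprove it for every index $\alpha\ge1$, and give the exact criterion for all indices.

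Section 2 contains the statements and Section 3 the proofs. In Section 4 we work out some examples, including the counterexamples just mentioned.

\section{Main results}

Let $b=\sup\{y>0:N(y)>0\}\in(0,\infty]$, with the convention $1/\infty=0$. For $\eps>0$ we define the bounded non-increasing function
\[
N_\eps(y)=N(y\vee\eps),\qquad y\in\R .
\]
Our first result is a form of (\ref{PRS}) that holds for every L\'evy process under consideration.

\begin{theorem}\label{T1}
The density $k$ has a version that is continuous on some interval $(0,x_0)$. For every $0<\eps<b$ and $0<\delta<1-\eps/b$, this version satisfies
\begin{equation}\label{main}
k(x)=\big(1+O(x^\delta)\big)\,\E\big[N_\eps(\log(I/x))\big]\qquad\text{as }x\downarrow0 .
\end{equation}
\end{theorem}

We always use this version of $k$. By Fubini's theorem, (\ref{main}) can be written as
\[
k(x)=\big(1+O(x^\delta)\big)\bigg(q+\int_{(-\infty,-\eps)}F(xe^{-u})\,\Pi(\dd u)\bigg).
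\]
So near $0$ the density solves, asymptotically, an equation with a positive kernel in which the drift, the Gaussian part, the positive jumps and the small negative jumps do not appear. In particular, $k$ is always equivalent at $0$ to a monotone function. If $b=\infty$, every $\delta<1$ is allowed. The error is not $o(x)$ in general, since $k(x)=q(1-cx)^{q/c-1}$ when $\xi_t=-ct$ with $c,q>0$.

The next result says exactly when the expectation in (\ref{main}) reduces to (\ref{PRS}), and exactly when it does so up to constants.

\begin{theorem}\label{T2}
Suppose that $N(y)>0$ for all $y>0$.
\begin{itemize}
\item[i)] The following are equivalent:
\begin{itemize}
\item[a)] assumption (A) holds;
\item[b)] $k(x)/N(\log1/x)$ has a finite limit as $x\downarrow0$;
\item[c)] $F(x)/\big(xN(\log1/x)\big)$ has a finite limit as $x\downarrow0$.
\end{itemize}
In that case $\E[I^{-\alpha}]<\infty$ and, as $x\downarrow0$,
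\[
k(x)\sim\E\big[I^{-\alpha}\big]N(\log1/x),\qquad F(x)\sim\frac{\E[I^{-\alpha}]}{1+\alpha}\,xN(\log1/x).
\]
\item[ii)] The ratio $k(x)/N(\log1/x)$ is always bounded away from $0$ as $x\downarrow0$. It stays bounded if and only if
\begin{equation}\label{C}
\int_0^yN_1(y-z)N_1(z)e^{-z}\,\dd z=O\big(N(y)\big)\qquad\text{as }y\to\infty .
\end{equation}
\end{itemize}
\end{theorem}

When (\ref{C}) fails, or when $b<\infty$, the equivalent (\ref{main}) remains valid, but we do not claim a closed form for it.

We turn to regular variation. For $\alpha\ge0$ let
\[
\ZZ_\alpha=\big\{t\in\R\setminus\{0\}:\ \psi(\alpha-j+it)=0\text{ for some integer $j$ with }1\le j\le\alpha\big\}.
\]
Recall that the spectrum of a bounded function is the support of its distributional Fourier transform. The relevant condition is the following.

\medskip
\noindent{\bf (B$_\alpha$)} {\it There is $r\in\LL_\alpha$ with $\Pim=O(r)$ at $\infty$ and with the following property. Whenever $y_n\to\infty$ and
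\begin{equation}\label{B}
e^{\alpha u}\,\frac{\Pim(y_n+u)}{r(y_n)}\longrightarrow1+\omega(u)\qquad\text{for almost every }u\in\R,
\end{equation}
the spectrum of $\omega$ is contained in $\ZZ_\alpha$.}
\medskip

\noindent The bound $\Pim=O(r)$ ensures that $\omega$ is bounded and that $\psi$ is defined at the points used in $\ZZ_\alpha$. In words, $\Pim$ may oscillate around a function of class $\LL_\alpha$, but only at frequencies in $\ZZ_\alpha$.

\begin{theorem}\label{T3}
Let $q=0$ and $\alpha\ge0$, or let $q>0$ and $0\le\alpha<1$. Then $k-q$ is regularly varying at $0$ with index $\alpha$ if and only if (B$_\alpha$) holds, and in that case
\[
k(x)-q\sim\E\big[I^{-\alpha}\big]\,r(\log1/x)\qquad\text{as }x\downarrow0 .
\]
If $q=0$, these properties are also equivalent to the regular variation of $F$ at $0$ with index $1+\alpha$.
\end{theorem}

For $q>0$ this gives the rate of convergence in $k(x)\to q$. We restrict to $\alpha<1$ there because $k-q$ contains in general a term of order $x$.

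\begin{corollary}\label{cor}
\begin{itemize}
\item[i)] Let $0\le\alpha<1$ and $q\ge0$. Then $k-q$ is regularly varying at $0$ with index $\alpha$ if and only if $\Pim\in\LL_\alpha$. The same is true for $\alpha=1$ if $q=0$ and $\xi$ does not live on a lattice.
\item[ii)] Let $q=0$. For every $\alpha\ge1$ there is a subordinator $-\xi$ for which (A) fails, although $x^{-\alpha}k(x)$ has a finite positive limit as $x\downarrow0$.
\end{itemize}
\end{corollary}

\section{Proofs}

We work on the logarithmic scale. Let $g$ be the density of $Y=-\log I$, and put
\[
\kappa(y)=e^yg(y)=k(e^{-y}),\qquad T(y)=\E\big[N_\eps(y-Y)\big],\qquad M(s)=\E\big[e^{sY}\big]=\E\big[I^{-s}\big].
\]
The function $T$ is bounded, continuous and non-increasing. The letter $C$ denotes positive constants that may change from line to line. We use four known results.

\medskip
\noindent\emph{Wiener--Hopf factors.} We have $q+\Psi(z)=\phi_+(-iz)\phi_-(iz)$, where $\phi_+$ and $\phi_-$ are the Laplace exponents of the ascending and descending ladder height subordinators of the killed process. We normalise them by $\phi_+(0)=1$. Then $S=\sup_{t<\ee_q}\xi_t$ satisfies $\E[e^{-\lambda S}]=1/\phi_+(\lambda)$. The law of $S$ is the potential measure of a subordinator, so it charges every neighbourhood of $0$. Write
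\[
\phi_-(\lambda)=\lambda\int_{[0,\infty)}e^{-\lambda u}m(\dd u),\qquad m(\dd u)=c\,\delta_0(\dd u)+\widehat N(u)\,\dd u,
\]
where $c$ is the drift of $\phi_-$, and $\widehat N$ is its killing rate plus its L\'evy tail. Vigon's identity \cite{Vi} (see the appendix of \cite{PS} for the killed case) reads
\[
\widehat N(u)=\E\big[N(u+S)\big],\qquad u>0 .
\]
Hence $\widehat N\le N$, the measure $m$ is carried by $[0,b]$, and $\widehat N>0$ on $(0,b)$.

\medskip
\noindent\emph{The equation of \cite{PRS}.} Let $\widehat I$ be the exponential functional of the negative of the subordinator with exponent $\phi_-$. Let $h$ be the density of $\widehat Y=-\log\widehat I$, and $\widehat\kappa(w)=e^wh(w)$. In this notation, \cite[Theorem 2.4]{PRS} states that
\begin{equation}\label{eq}
\widehat\kappa=m*h\qquad\text{almost everywhere on }\R .
\end{equation}

\medskip
\noindent\emph{Factorisation.} Let $R$ be the positive random variable of Bertoin and Yor \cite{BY01} with moments $\E[R^n]=\prod_{j=1}^n\phi_+(j)$, and let $L=\log R$. Take $\widehat Y$, $L$ and $S$ independent. By \cite{PPS}, \cite{PS} and \cite[Section 2.2]{AR},
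\begin{equation}\label{fact}
Y\stackrel{d}{=}\widehat Y+L-S,\qquad \PP(L-S\in\dd z)=e^{-z}\,\PP(L\in\dd z).
\end{equation}
Since $\phi_+(j)\le j\phi_+(1)$, the variable $R$ has a finite exponential moment.

\medskip
\noindent\emph{The Mellin transform.} By \cite[Theorems 2.1 and 2.4]{PS},
\[
M(s)=\frac{\Gamma(1-s)\,W_{\phi_+}(1+s)}{\phi_+(s)\,W_{\phi_-}(1-s)},\qquad 0\le\re s<1,
\]
where the Bernstein-gamma functions $W_{\phi_\pm}$ are analytic and zero-free in the open right half-plane. So $M$ has no zeros in this strip. Call $\xi$ \emph{exceptional} if it is a compound Poisson process, possibly zero, plus a strictly negative drift. If $\xi$ is not exceptional, then $M(1/2+it)$ decays faster than any power of $|t|$ by \cite[Theorem 2.3]{PS}. Fourier inversion then shows that
\begin{equation}\label{smooth}
e^{y/2}g(y)\ \text{ has a smooth version that is bounded and has a bounded derivative.}
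\end{equation}

It follows that $h$ can be taken bounded near $+\infty$. Indeed, if $\widehat N(0+)=\infty$ we apply (\ref{smooth}) to $\widehat I$, and otherwise (\ref{eq}) gives $(e^w-c)h(w)\le\widehat N(0+)$.

The key step is to show that small jumps are negligible in (\ref{eq}). For this we iterate the equation, as in the product representations of \cite{AJR,PS}, and then permute the integration variables. Let $m^\eps$ be the restriction of $m$ to $[0,\eps]$. Part i) of the lemma is a bound of the type found in \cite{Mi}, with an explicit constant.

\begin{lemma}\label{L1}
Let $0<b'<b$, $0<\eps<b$ and $0<\delta<1-\eps/b$. For almost every large $w$,
\[
\text{i)}\quad h(w)\ge\exp\Big(-\frac{w^2}{2b'}-Cw\Big),\qquad\qquad\text{ii)}\quad m^\eps*h(w)\le e^{-\delta w}\,\widehat\kappa(w).
\]
\end{lemma}

\begin{proof}
i) Fix $b''\in(b',b)$ and let $\chi(w)=\PP(w-b''<\widehat Y<w)$, a continuous function. By (\ref{eq}),
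\begin{equation}\label{low}
h(w)\ge\widehat N(b'')\,e^{-w}\chi(w)\qquad\text{almost everywhere.}
\end{equation}
Choose $w_1$ with $\chi(w_1)>0$. If $\chi$ had a first zero $w_2>w_1$, then $h>0$ almost everywhere on $(w_1,w_2)$ by (\ref{low}), which would give $\chi(w_2)>0$. So $\chi>0$ on $[w_1,\infty)$. Therefore $\underline h(w)=\operatorname{ess\,inf}_{[w_1,w]}h$ is positive and non-increasing for $w>w_1$.

For $w\ge w_1+b''$ we have $\chi(w)\ge(b''-b')\,\underline h(w-b')$. Thus (\ref{low}) gives $\underline h(w)\ge C^{-1}e^{-w}\,\underline h(w-b')$ for all large $w$. Iterating this $w/b'+O(1)$ times proves i).

ii) Put $h_n(v)=e^{-nv}h(v)$. Multiplying (\ref{eq}) by $e^{-nv}$ gives
\[
h_{n-1}(v)=\int e^{-nu}h_n(v-u)\,m(\dd u).
\]
Hence, for almost every $w$ and every $n\ge1$,
\[
\widehat\kappa(w)=\int\dd\Lambda,\qquad m^\eps*h(w)=\int\mathbf 1_{\{u_0\le\eps\}}\,\dd\Lambda,
\]
where $\Lambda$ is the measure on $[0,\infty)^{n+1}$ defined by
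\[
\dd\Lambda=h_n(v)\prod_{j=0}^ne^{-ju_j}m(\dd u_j),\qquad v=w-(u_0+\dots+u_n).
\]
The cyclic permutation $(u_0,\dots,u_n)\mapsto(u_1,\dots,u_n,u_0)$ preserves $v$ and $m^{\otimes(n+1)}$. It lowers $\sum_jju_j$ by $u_1+\dots+u_n-nu_0=w-v-(n+1)u_0$. So we also have
\begin{equation}\label{swap}
\widehat\kappa(w)=\int e^{w-v-(n+1)u_0}\,\dd\Lambda .
\end{equation}
Choose $b_1\in(\eps,b)$ and $\eta>0$ with $\delta<1-\eta-\eps/b_1$, and take $n=\lceil w/b_1\rceil$. From (\ref{swap}),
\begin{equation}\label{good}
\Lambda(u_0\le\eps,\ v\le\eta w)\le e^{-(1-\eta)w+(n+1)\eps}\,\widehat\kappa(w)\le e^{2\eps}e^{-(1-\eta-\eps/b_1)w}\,\widehat\kappa(w).
\end{equation}

It remains to treat the region $v>\eta w$. Let $s=w/b$, so that $0\le s\le n$. As $h$ is bounded near $+\infty$, in this region
\[
h_n(v)\le Ce^{-(n-s)\eta w}e^{-sv}=Ce^{-(n-s)\eta w-sw}\,e^{s(u_0+\dots+u_n)}
\]
for large $w$. Consequently
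\[
\Lambda(u_0\le\eps,\ v>\eta w)\le Ce^{-(n-s)\eta w-sw+s\eps}\prod_{j=1}^n\int e^{(s-j)u}m(\dd u).
\]
If $b=\infty$, then $s=0$ and each factor of the product is at most $\phi_-(1)$. If $b<\infty$, the $j$-th factor is at most $m([0,b])e^{b(s-j)^+}$, and $\sum_{j\ge1}(s-j)^+\le s^2/2$. In both cases
\[
\Lambda(u_0\le\eps,\ v>\eta w)\le e^{-\gamma w^2+Cw},\qquad\gamma=\frac1{2b}+\eta\Big(\frac1{b_1}-\frac1b\Big)>\frac1{2b}.
\]
We apply i) with $b'<b$ such that $1/(2b')<\gamma$, and see that this bound is $o(e^{-w}\widehat\kappa(w))$. Together with (\ref{good}), this proves ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We must show that $|\kappa(y)-T(y)|\le Ce^{-\delta y}T(y)$ for large $y$. We first compare $\kappa$ and $T$ through the factorisation, then bound the difference almost everywhere, and finally pass to every point.

\emph{Step 1.} Let $p$ be the density of $W=\widehat Y+L$. By (\ref{fact}), $g(y)=\E[e^{-L}h(y-L)]$. With (\ref{eq}) this gives
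\begin{equation}\label{kappa}
\kappa(y)=\E\big[\widehat\kappa(y-L)\big]=m*p(y)=D(y)+B(y)\qquad\text{almost everywhere},
\end{equation}
where $D=m^\eps*p$ and $B(y)=\E[\widehat N(y-W);W<y-\eps]$. On the other hand, $T(y)=\E[N_\eps(y-W+S)]$. By Vigon's identity, the event $\{W<y-\eps\}$ contributes exactly $B(y)$ to this expectation. Hence $0\le T(y)-B(y)\le N(\eps)\PP(W\ge y-\eps)$, and
\begin{equation}\label{diff}
|\kappa(y)-T(y)|\le D(y)+N(\eps)\,\PP(W\ge y-\eps)\qquad\text{almost everywhere.}
\end{equation}

\emph{Step 2.} Choose $\delta'\in(\delta,1-\eps/b)$ and set
\[
\eta=1-\delta/\delta',\qquad\rho(y)=\E\big[\widehat\kappa(y-L);L>\eta y\big].
\]
In $D(y)=\E[m^\eps*h(y-L)]$, we apply Lemma \ref{L1} ii) with exponent $\delta'$ on the event $\{L\le\eta y\}$, and the bound $m^\eps*h\le\widehat\kappa$ on its complement. We get $D(y)\le e^{-\delta y}\kappa(y)+\rho(y)$. Since $\kappa=D+B$ is finite almost everywhere and $B\le T$,
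\begin{equation}\label{D}
D(y)\le2e^{-\delta y}T(y)+2\rho(y)\qquad\text{for almost every large }y .
\end{equation}
Next, $D(y)\ge\widehat N(\eps)\PP(y-\eps\le W\le y)$, and integrating gives $\int_y^\infty D(t)\,\dd t\ge\eps\widehat N(\eps)\PP(W\ge y)$. So the right-hand side of (\ref{diff}) is at most $CD(y)+C\int_y^\infty D(t)\,\dd t$. By (\ref{D}) and the monotonicity of $T$, for almost every large $y$,
\begin{equation}\label{ae}
|\kappa(y)-T(y)|\le Ce^{-\delta y}T(y)+C\rho^*(y),\qquad\rho^*(y)=\rho(y)+\int_y^\infty\rho(t)\,\dd t .
\end{equation}
Since $\int_{-\infty}^w\widehat\kappa(v)\,\dd v\le e^w$, we have for $y>0$
\[
\int_y^\infty\rho(t)\,\dd t\le\E\bigg[\int_{-\infty}^{L/\eta}\widehat\kappa(t-L)\,\dd t;\,L>\eta y\bigg]\le\E\big[R^{1/\eta};R>e^{\eta y}\big].
\]
As $R$ has an exponential moment, it follows that
\begin{equation}\label{rho}
\int_y^\infty\rho^*(t)\,\dd t\le C\exp\big(-e^{\eta y}/C\big).
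\end{equation}

\emph{Step 3, exceptional case.} Here $\PP(S=0)>0$, because with positive probability $\xi$ drifts down as far as we wish before its first jump. So $\phi_+$ is bounded, and the formula for the moments shows that $R$ is bounded. Thus $\rho^*(y)=0$ for large $y$. Also $\widehat N$ is bounded, so $\widehat\kappa(w)=(1-ce^{-w})^{-1}\,\widehat N*h(w)$ is bounded and continuous near $+\infty$. By (\ref{kappa}), $\kappa$ has a version that is continuous near $+\infty$. Then (\ref{ae}) holds for every large $y$, as required.

\emph{Step 3, other cases.} By (\ref{smooth}), $\kappa$ is smooth and $|\kappa'(y)|\le Ce^{y/2}$. Let $\tau=e^{-y^3}$. We average (\ref{ae}) over $[y,y+\tau]$ to bound $\kappa(y)$ from above, and over $[y-\tau,y]$ to bound it from below. As $T$ is non-increasing, this gives
\[
|\kappa(y)-T(y)|\le Ce^{-\delta y}T(y)+C\tau e^{y/2}+\frac C\tau\int_{y-1}^\infty\rho^*(t)\,\dd t
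\]
for every large $y$. By (\ref{rho}), the last two terms are $O(e^{-y^3/2})$. They are negligible, because (\ref{fact}) and Lemma \ref{L1} i) give $T(y)\ge N(\eps)\PP(Y>y)\ge e^{-Cy^2}$ for large $y$.
\end{proof}

From now on we fix $\eps=\min(1,b/2)$ and write $f=N_\eps$. We will use three simple facts. First, $Y$ is unbounded above by Lemma \ref{L1} i), and
\begin{equation}\label{Tlow}
T(y)\ge\PP(Y>z)f(y-z),\qquad y,z\in\R .
\end{equation}
Second, with $\alpha_*=\liminf_{y\to\infty}\big(-y^{-1}\log N(y)\big)\in[0,\infty]$, we have
\begin{equation}\label{mom}
M(s)<\infty\qquad\text{for }0\le s<1+\alpha_* .
\end{equation}
Indeed, $M(s+1)=\int e^{sy}\kappa(y)\,\dd y$ and $\kappa\sim T$ at $+\infty$. Since $T$ is bounded, $M$ is finite on $[0,1)$. For $0<s<\alpha_*$ we have $\int e^{sy}T(y)\,\dd y=M(s)\int e^{sy}f(y)\,\dd y$, and the last integral is finite. So $M(s)<\infty$ implies $M(s+1)<\infty$, which gives (\ref{mom}).

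Third, let $f_0\ge0$ be bounded and non-increasing on $\R$, with $f_0=O(r)$ for some $r\in\LL_\alpha$, and let $\beta>\alpha$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{potter}
f_0(y-z)\le Cr(y)\big(1+e^{\beta z}\big)\qquad\text{for all large $y$ and all }z\in\R .
\end{equation}

The necessity of (A) is a Mercerian statement in the spirit of Drasin and Shea \cite{DS}, see also \cite[Chapter 5]{BGT}. The standard form of their theorem asks the transform of the kernel to blow up at the edges of its strip of convergence, which need not happen here. We therefore give a direct argument, based like theirs on limits along peaks. We use Deny's theorem \cite{De} in the following form. Let $X$ be a random variable with a density, let $\ell>0$, and let $\varphi\ge0$ be locally integrable with $\E[\varphi(u-X)]=\ell\varphi(u)$ almost everywhere. Then $\varphi$ is almost everywhere a non-negative combination of the functions $e^{-\theta u}$, where $\theta$ ranges over the real roots of $\E[e^{\theta X}]=\ell$. By strict convexity there are at most two such roots.

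\begin{proof}[Proof of Theorem \ref{T2}]
Here $f=N_1$. By Theorem \ref{T1}, as $y\to\infty$,
\[
k(e^{-y})\sim\E\big[f(y-Y)\big],\qquad e^yF(e^{-y})=\int_0^\infty e^{-u}\kappa(y+u)\,\dd u\sim\E\big[f(y-Y+\ee_1)\big],
\]
where $\ee_1$ is an independent standard exponential variable. So b) and c) both have the form
\begin{equation}\label{ratio}
\frac{\E[f(y-X)]}{f(y)}\longrightarrow\ell<\infty\qquad\text{as }y\to\infty,
\end{equation}
with $X=Y$ and $X=Y-\ee_1$ respectively. In both cases $X$ has a density, is unbounded above, and satisfies $\E[e^{sX}]<\infty$ for $0\le s<1+\alpha_*$. Step 1 shows that (A) implies (\ref{ratio}), Steps 2 to 4 prove the converse, and Step 5 proves ii).

\emph{Step 1.} Under (A) we have $\alpha_*=\alpha$. By (\ref{potter}) with $r=f_0=f$ and $\beta=\alpha+1/2$, dominated convergence gives (\ref{ratio}) with $\ell=\E[e^{\alpha X}]$. This equals $M(\alpha)$ in the first case and $M(\alpha)/(1+\alpha)$ in the second.

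\emph{Step 2.} Assume (\ref{ratio}). Since $\E[f(y-X)]\ge\PP(X>1)f(y-1)$, we have $\ell>0$, and there is $K$ with $f(y-1)\le Kf(y)$ for all $y$. In particular $\alpha_*<\infty$. Choose $\beta\in(\alpha_*,\alpha_*+1)$ so that the equation $\E[e^{\theta X}]=\ell$ has no root in $(\alpha_*,\beta]$. Define
\[
Q(y)=\sup_{z\ge0}\frac{e^{-\beta z}f(y-z)}{f(y)} .
\]
Let $y_n\to\infty$ be a sequence along which $Q$ is bounded. The non-increasing functions $u\mapsto f(y_n+u)/f(y_n)$ are bounded by $C(1+e^{-\beta u})$. By Helly's theorem, a subsequence converges to a non-increasing function $\varphi$ at all continuity points of $\varphi$. As $\E[e^{\beta X}]<\infty$, dominated convergence and (\ref{ratio}) give $\E[\varphi(u-X)]=\ell\varphi(u)$ almost everywhere.

By Deny's theorem and monotonicity, $\varphi$ is everywhere a non-negative combination of exponentials. So the convergence is locally uniform and $\varphi(0)=1$. The bound $\varphi(u)\le C(1+e^{-\beta u})$ excludes the roots outside $[0,\beta]$. We conclude that
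\begin{equation}\label{phi}
\varphi\text{ is a convex combination of functions $e^{-\theta u}$ with $0\le\theta\le\alpha_*$ and }\E[e^{\theta X}]=\ell .
\end{equation}
In particular, $e^{\alpha_*u}\varphi(u)$ is non-decreasing.

\emph{Step 3.} We show that $Q$ is bounded near $+\infty$. By definition,
\[
Q(y+1)=\max\bigg\{\sup_{0\le z\le1}\frac{e^{-\beta z}f(y+1-z)}{f(y+1)},\ e^{-\beta}Q(y)\frac{f(y)}{f(y+1)}\bigg\}.
\]
If $y_n\to\infty$ and $Q(y_n)\le2$, then Step 2 gives
\[
\limsup_{n\to\infty}Q(y_n+1)\le\max\{1,2e^{\alpha_*-\beta}\}<2 .
\]
Hence there is $y_0$ such that, for $y\ge y_0$, the inequality $Q(y)\le2$ implies $Q(y+1)\le2$.

Since $\beta>\alpha_*$, the function $e^{\beta y}f(y)$ is unbounded, while it is bounded on each half-line $(-\infty,t]$. For large $t$, pick $y_1\le t$ at which it is at least half of its supremum over $(-\infty,t]$. Then $y_1\ge y_0$ and $Q(y_1)\le2$. So $Q(y_1+n)\le2$ for every integer $n\ge0$. As $Q(y+u)\le KQ(y)$ for $0\le u\le1$, the function $Q$ is bounded on $[y_1,\infty)$.

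\emph{Step 4.} Now every sequence $y_n\to\infty$ has a subsequence with a limit of the form (\ref{phi}). If there is only one root $\theta$ in $[0,\alpha_*]$, then $f\in\LL_\theta$ and (A) holds.

Suppose that there are two roots $\theta_1<\theta_2$ in $[0,\alpha_*]$, and let $\gamma\in(\theta_1,\theta_2)$. We claim that, for large $y$,
\begin{equation}\label{step}
f(y+1)\ge e^{-\gamma}f(y)\quad\Longrightarrow\quad f(y+2)\ge e^{-\gamma}f(y+1).
\end{equation}
Otherwise some limit satisfies $\varphi(2)/\varphi(1)\le e^{-\gamma}\le\varphi(1)$. By the Cauchy--Schwarz inequality, $\varphi(1)^2\le\varphi(2)$, with equality only if $\varphi$ is a single exponential. So $\varphi(u)=e^{-\gamma u}$, which is impossible since $\gamma$ is not a root.

If the left-hand side of (\ref{step}) held for one large $y$, we would get $f(y+n)\ge e^{-\gamma n}f(y)$ for all $n$. This gives $\alpha_*\le\gamma$, contrary to $\gamma<\theta_2\le\alpha_*$. Therefore every limit satisfies $\varphi(1)\le e^{-\gamma}$. Letting $\gamma\uparrow\theta_2$, we find $\varphi(u)=e^{-\theta_2u}$. So $f\in\LL_{\theta_2}$, and i) is proved.

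\emph{Step 5.} The lower bound in ii) follows from (\ref{Tlow}) with $z=0$. Let $J(y)$ be the integral in (\ref{C}). By Theorem \ref{T1} and (\ref{Tlow}), there is $z_0>0$ such that $e^{-z}f(z)\le Cg(z)$ for $z\ge z_0$. Splitting the integral at $z_0$ and using (\ref{Tlow}) again,
\[
J(y)\le Cf(y-z_0)+CT(y)\le CT(y).
\]
So $T=O(f)$ implies (\ref{C}).

Conversely, assume (\ref{C}), so that $J\le K_0f$ on $[0,\infty)$ for some $K_0$. Restricting the integral to $1\le z\le2$ shows that $f(y-1)=O(f(y))$. Let $A>0$ be so large that $g(z)\le2e^{-z}T(z)$ for $z\ge A$ and $4f(0)e^{-A}\le1$. For $y\ge A$, we split the expectation defining $T$ according to $Y\le A$, $A<Y\le y$ and $Y>y$. The last part is at most $2f(0)e^{-y}T(y)\le T(y)/2$. Thus
\[
T(y)\le C_Af(y)+4\int_A^yf(y-z)e^{-z}T(z)\,\dd z,\qquad y\ge A,
\]
where $C_A$ depends on $A$. We insert this inequality into itself. Since
\[
\int_v^yf(y-z)e^{-z}f(z-v)\,\dd z=e^{-v}J(y-v)\le K_0e^{-v}f(y-v),
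\]
we obtain
\[
T(y)\le C_A'f(y)+16K_0\int_A^yf(y-v)e^{-2v}T(v)\,\dd v\le\Big(C_A'+16K_0^2e^{-A}\sup_{[A,y]}\frac Tf\Big)f(y).
\]
The supremum is finite for each $y$. Taking $A$ with $16K_0^2e^{-A}\le1/2$, we conclude that $T\le2C_A'f$ on $[A,\infty)$.
\end{proof}

The next proof follows Wiener's Tauberian method. The role of zeros of Mellin transforms in inverse problems for regular variation is studied by Jacobsen et al.\ \cite{JMRS}. In our setting the kernel is the law of $I$ itself, and its zeros can be read from $\psi$.

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1.} Let $f_0=f-q$ and $T_0(y)=T(y)-q=\E[f_0(y-Y)]$. If $q=0$, Theorem \ref{T1} gives $\kappa\sim T_0$. If $q>0$, it gives $\kappa(y)-q=T_0(y)+O(e^{-\delta y})$ for any $\delta\in(\alpha,1)$. In both cases $\kappa-q\in\LL_\alpha$ if and only if $T_0\in\LL_\alpha$, and then $\kappa-q\sim T_0$.

If $q=0$, then $F(x)\sim\int_0^xT(\log1/t)\,\dd t$, and the integrand is monotone. The statement about $F$ therefore follows from Karamata's theorem and the monotone density theorem \cite[Sections 1.5 and 1.7]{BGT}.

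We have $f_0\le T_0/\PP(Y>0)$. So, whether we assume $T_0\in\LL_\alpha$ or (B$_\alpha$), there is $r\in\LL_\alpha$ with $f_0=O(r)$. Then $M(\beta)<\infty$ for some $\beta>\alpha$ by (\ref{mom}), since $\alpha_*\ge\alpha$ if $q=0$, and $\alpha<1$ if $q>0$. When $T_0\in\LL_\alpha$ we may take $r=T_0/M(\alpha)$. It now suffices to prove, for any $r\in\LL_\alpha$ with $f_0=O(r)$, that $T_0\sim M(\alpha)r$ if and only if every $\omega$ in (\ref{B}) has its spectrum in $\ZZ_\alpha$.

\emph{Step 2.} By Helly's theorem, every sequence tending to $\infty$ has a subsequence along which (\ref{B}) holds for some bounded $\omega$. Let $g_\alpha(z)=e^{\alpha z}g(z)$, an integrable function. Under (\ref{B}), the bound (\ref{potter}) and dominated convergence give
\[
e^{\alpha u}\,\frac{T_0(y_n+u)}{r(y_n)}\longrightarrow M(\alpha)+\omega*g_\alpha(u),\qquad u\in\R .
\]
Hence $T_0\sim M(\alpha)r$ if and only if $\omega*g_\alpha=0$ for every such $\omega$.

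\emph{Step 3.} We show that the Fourier transform $t\mapsto M(\alpha+it)$ of $g_\alpha$ vanishes exactly on $\ZZ_\alpha$. If $\alpha<1$, it has no zeros and $\ZZ_\alpha$ is empty. Let $\alpha\ge1$, so that $q=0$. We integrate (\ref{kappa}) against $e^{sy}$ and use $\E[e^{sW}]=\phi_+(s)M(s)$. This gives the classical recurrence
\[
M(s+1)=-\frac{\phi_-(-s)}{s}\,\phi_+(s)M(s)=\frac{\psi(s)}{s}\,M(s),\qquad0\le\re s<\alpha_*,\quad s\ne0 .
\]
With $n=\lfloor\alpha\rfloor$ and $t\ne0$, we get
\[
M(\alpha+it)=M(\alpha-n+it)\prod_{j=1}^n\frac{\psi(\alpha-j+it)}{\alpha-j+it}.
\]
The first factor is not zero because $0\le\alpha-n<1$. Also $M(\alpha)>0$. So the zero set is $\ZZ_\alpha$. It is symmetric, and it is discrete because $M$ is analytic near the line $\re s=\alpha$.

\emph{Step 4.} If $\omega*g_\alpha=0$, the spectrum of $\omega$ lies in $\ZZ_\alpha$ by Wiener's theorem \cite[Theorem 9.3]{Ru}. Conversely, suppose that the spectrum lies in $\ZZ_\alpha$. Let $\chi$ be a Schwartz function whose Fourier transform has compact support. Then $\omega*\chi$ is bounded and has finite spectrum, so it is a trigonometric polynomial with frequencies in $\ZZ_\alpha$. Hence $\omega*g_\alpha*\chi=0$. Such functions $\chi$ are dense in $L^1(\R)$, and therefore $\omega*g_\alpha=0$.
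\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The set $\ZZ_\alpha$ is empty if $\alpha<1$. For $t\ne0$, the equality $\psi(it)=0$ means that $\xi$ lives on the lattice $(2\pi/t)\mathbb Z$. So $\ZZ_1$ is empty in the non-lattice case. When $\ZZ_\alpha$ is empty, (B$_\alpha$) requires $\omega=0$ in (\ref{B}). Since $\Pim$ is monotone, this amounts to $\Pim\sim r$, and i) follows from Theorem \ref{T3}. Part ii) is proved in Examples 3 and 4 below.
\end{proof}

\section{Examples}

Throughout this section $q=0$ and $y=\log1/x$.

\medskip
\noindent{\bf Example 1.} Suppose that the negative jumps are tempered stable, that is, $\Pi(\dd u)=|u|^{-1-\gamma}e^{-\alpha|u|}\,\dd u$ on $(-\infty,0)$, with $\alpha>0$ and $\gamma<2$. The Gaussian part and the positive jumps are arbitrary, as long as $\xi$ drifts to $-\infty$. Theorem \ref{T2} gives
\[
k(x)\sim\frac{\E[I^{-\alpha}]}{\alpha}\,\frac{x^\alpha}{(\log1/x)^{1+\gamma}}\qquad\text{as }x\downarrow0 .
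\]

\medskip
\noindent{\bf Example 2.} Theorem \ref{T1} also gives explicit equivalents when (A) fails. Let $N(z)=\exp(-\int_0^z\lambda(u)\,\dd u)$, where $\lambda'(u)\to0$ as $u\to\infty$ and $0<\lambda_0\le\lambda(u)\le\lambda_1<\lambda_0+1$. The function $\lambda$ need not converge. For fixed $z$, the difference $N_1(y-z)/N_1(y)-e^{\lambda(y)z}$ tends to $0$ as $y\to\infty$, and its modulus is at most $1+e^{\lambda_1z}$. Since $\alpha_*\ge\lambda_0$, we have $M(\lambda_1)<\infty$ by (\ref{mom}). Dominated convergence yields
\[
k(x)\sim\E\big[I^{-\lambda(y)}\big]\,N(y)\qquad\text{as }x\downarrow0 .
\]

\medskip
\noindent{\bf Example 3.} Let $\alpha>0$, and let $-\xi$ be the compound Poisson process with geometric jumps given by $N(z)=e^{-\alpha\lfloor z\rfloor}$. Assumption (A) fails. We have $N(z)=e^{-\alpha z}P(z)$, where $P$ has period $1$ and Fourier coefficients $c_n=(e^\alpha-1)/(\alpha-2\pi in)$. Theorem \ref{T1} and (\ref{mom}) give
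\[
x^{-\alpha}k(x)=\E\big[e^{\alpha Y}P(y-Y)\big]+o(1).
\]
The expectation is a continuous periodic function of $y$, with Fourier coefficients $c_nM(\alpha-2\pi in)$. Now $\psi$ has period $2\pi i$, vanishes at $0$ and is positive on $(0,\alpha)$. By Step 3 of the proof of Theorem \ref{T3}, for $n\ne0$ we have $M(\alpha-2\pi in)=0$ if and only if $\alpha$ is an integer. So $x^{-\alpha}k(x)$ oscillates when $\alpha$ is not an integer, whereas
\[
k(x)\sim\frac{e^\alpha-1}{\alpha}\,\E\big[I^{-\alpha}\big]\,x^\alpha\qquad\text{for }\alpha=1,2,\dots
\]
For $\alpha=1$ we have $\E[I^{-1}]=\psi'(0)=e/(e-1)$, so that $k(x)\sim ex$. This can be checked directly. The Laplace exponent of $-\xi$ is $\phi(\lambda)=(1-e^{-\lambda})/(1-e^{-1-\lambda})$, and the moment formula of \cite{CPY} gives
\[
\E[I^n]=\frac{n!}{\phi(1)\cdots\phi(n)}=n!\,\frac{1-e^{-n-1}}{1-e^{-1}},\qquad\text{whence}\qquad k(x)=\frac{e^{-x}-e^{-ex}}{1-e^{-1}} .
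\]

\medskip
\noindent{\bf Example 4.} For $\alpha>1$ the same cancellation occurs without a lattice. Let $-\xi$ be a subordinator with drift $c>0$ and L\'evy tail
\[
N(z)=\mathbf 1_{\{z<A\}}+e^{-\alpha z}\Big(1+\frac12\cos z\Big),\qquad z>0,
\]
where $A>0$. This function is decreasing because $\alpha>1$, and it does not satisfy (A). At the point $s_0=\alpha-1+i$ we have
\[
\frac{\psi(s_0)}{s_0}=c+\int_0^\infty e^{s_0z}N(z)\,\dd z=c+w_0+\frac{e^{s_0A}}{s_0},
\]
where the complex number $w_0$ depends only on $\alpha$. As $A\to\infty$, the point $w_0+e^{s_0A}/s_0$ spirals out to infinity, so it crosses the negative real axis. We can therefore choose $A$, and then $c$, so that $\psi(s_0)=0$. Then $\pm1\in\ZZ_\alpha$. With $r(z)=e^{-\alpha z}$, each function $\omega$ in (\ref{B}) is a translate of $\frac12\cos u$. So (B$_\alpha$) holds, and Theorem \ref{T3} gives $k(x)\sim\E[I^{-\alpha}]\,x^\alpha$.

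\end{document}
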